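\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}
\newcommand{\ceil}[1]{\left\lceil #1 \right\rceil}

\begin{document}

\title{Range Medians in the Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Har-Peled and Muthukrishnan showed that the medians of $k$ intervals of an array of $n$ keys can be found in $\Theta(n\log k)$ time for $k=O(n/\log n)$, and asked for tight bounds in two or more dimensions. We show that the second dimension is free. The medians of $k$ rectangles, given online, in a two-dimensional array or a planar point set can be found deterministically in $O(n\log k+k(\log n/\log\log n)^2)$ time. This is optimal for $k=O(n(\log\log n)^2/\log n)$. The main step is to build a data structure for planar range selection and three-dimensional range counting, with the query time and space of the structures of Chan and Zhou and of J\'aJ\'a, Mortensen and Shi, in the $O(n\log n)$ time that it takes to sort. In every higher fixed dimension, a simpler argument gives the bound $\Theta(n\log k)$ up to $k=n^{1-o(1)}$.
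\end{abstract}

\section{Introduction}

One median of $n$ keys can be found in linear time~\cite{bfprt}. When many medians of overlapping subsets are wanted, the question is how much of the work they can share. Har-Peled and Muthukrishnan~\cite{hm} studied this for $k$ intervals of an array. They gave an algorithm that runs in $O(n\log k+k\log k\log n)$ time and proved that $\Omega(n\log k)$ comparisons are needed. Their paper closes by asking for tight bounds in two or more dimensions, which is the problem we take up.

\paragraph{The $k$-range-medians problem in $d$ dimensions.}
We are given an unsorted set $P$ of $n$ points in $\mathbb{R}^d$, each carrying a key. Then $k\ge 2$ axis-parallel boxes arrive, and for each box $R$ we must return the key of rank $\ceil{|P\cap R|/2}$ among the keys in $P\cap R$. A $d$-dimensional array is the case in which $P$ is a grid. In the \emph{online} version, $k$ is unknown and each box must be answered before the next one is seen. Our algorithms answer the more general \emph{selection} queries, in which each box comes with its own rank.

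\paragraph{Examples.}
If the points are sales indexed by time and floor area, and the keys are prices, a query asks for the typical price in a segment of the market. If the points are pixels, it asks for the median intensity in a window of the image.

\medskip
In one dimension the problem is well understood. Gfeller and Sanders~\cite{gs} improved the running time to $O(n\log k+k\log n)$. A structure of linear size answers a query in $O(\log n/\log\log n)$ time~\cite{bgjs}, which is optimal~\cite{jl}. In the plane the following is known.
\begin{itemize}
  \item Gfeller and Sanders~\cite{gs} solve the problem in $O(n\log n\log k+k\log^2 n/\log\log n)$ time. They split the keys recursively and build a planar range counting structure for each part.

  \item Chan and Zhou~\cite{cz} answer a selection query in $O((\log n/\log\log n)^2)$ time using $O(n\log n/\log\log n)$ words. These are the bounds of J\'aJ\'a, Mortensen and Shi~\cite{jms} for three-dimensional dominance counting.

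  \item Chan and P\u{a}tra\c{s}cu~\cite{cp} build a planar counting structure on presorted points in $O(n\sqrt{\log n})$ time. This brings the preprocessing in the first item down to $O(n\log^{3/2}n)$. They also answer $n$ three-dimensional counting queries, known in advance, in $O(n\log^{4/3}n)$ time.
\end{itemize}
For $k=n/\log^c n$, all of these running times exceed the lower bound by a power of $\log n$. One might suspect that this is unavoidable. The keys act as a third coordinate, and in the semigroup model $n$ box queries on $n$ points in $\mathbb{R}^3$ require $\Omega(n(\log n/\log\log n)^2)$ operations~\cite{c97}. Our main result is that the one-dimensional bound nevertheless holds in the plane.

\begin{theorem}\label{thm:main}
  The online $k$-range-medians problem in the plane can be solved deterministically in
  \[
    O\!\left(n\log k+k\left(\frac{\log n}{\log\log n}\right)^{2}\right)
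  \]
  time. If the queries are known in advance, $O(n+k)$ words of space suffice. Every algorithm needs $\Omega(n\log k)$ comparisons for $k\le n$, even on square arrays. Hence the complexity is $\Theta(n\log k)$ for $k=O(n(\log\log n)^2/\log n)$.
\end{theorem}

This range of $k$ contains the whole range in which~\cite{hm} is tight in one dimension. The theorem rests on the following data structure.

\begin{theorem}\label{thm:ds}
  Given $n$ points with keys in the plane, one can build deterministically, in $O(n\log n)$ time, a structure of $O(n\log n/\log\log n)$ words that answers a selection query in $O((\log n/\log\log n)^2)$ worst-case time. In the same time it counts the points of a rectangle whose keys lie in a given interval.
\end{theorem}

The idea is to build only one planar counting structure from the points and to obtain all the others by cutting it. Such a structure has $O(\log n)$ bits per point. We lay these bits out so that the structure of any subset consists of subsequences of the structure of the whole set. Splitting a structure in two then costs a constant number of word operations per point, whereas building it anew costs $O(\sqrt{\log n})$ per point by~\cite{cp}.

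The other ingredients are known. The layout is the wavelet matrix of Claude, Navarro and Ord\'o\~nez~\cite{cno}, a relative of Chazelle's compressed range tree~\cite{c88}. Packed sequences are split by table lookup as in~\cite{cp,bgks,mnv}. The query algorithm follows~\cite{bgjs,cz,jms}, and an unknown $k$ is handled by repeated squaring as in~\cite{hm}.

Above two dimensions we obtain the tight bound in a smaller range, by standard methods.

\begin{theorem}\label{thm:high}
  For every fixed $d\ge 3$, the online $k$-range-medians problem has complexity $\Theta(n\log k)$ for $k\le n/2^{(d+1)(\log n)^{1-1/d}}$.
\end{theorem}

Keys and coordinates are accessed only through comparisons. All other work is done on a standard word RAM with words of $\Theta(\log n)$ bits, and the time to build lookup tables is counted. Ties are broken by input position. Logarithms are binary, and we assume that $n$ exceeds a suitable constant.

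\section{The Lower Bound}

The bound of~\cite{hm} applies to point sets as it stands. A square array has no long rows, so we adapt their padding argument to that case.

\begin{lemma}\label{lem:lower}
  For fixed $d$ and $2\le k\le n$, finding $k$ range medians in an array with $d$ equal sides and $n$ entries requires $\Omega(n\log k)$ comparisons, even if the boxes are known in advance.
\end{lemma}

\begin{proof}
  View the array as $m=n^{1/d}$ parallel slices with $u=n/m$ entries each, and let $q=\floor{m/4}$. Put $qu$ arbitrary distinct keys in slices $q+1,\dots,2q$. Fill the earlier slices with smaller keys and the later ones with larger keys, in a fixed order. For $1\le j\le q$, the median of the first $2q+2j$ slices has rank $(q+j)u$ in that box. It is therefore the key of rank $ju$ among the arbitrary keys. Let $t=\min(k,q)$ and $a=\floor{q/t}$, and ask these queries for $j=a,2a,\dots,ta$.

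  Consider the partial order known on the arbitrary keys at a leaf of the decision tree. Over its linear extensions, the rank of a key ranges from one plus its number of predecessors to $qu$ minus its number of successors. An output key has a fixed rank, so it is comparable to all the others. The leaf thus determines which $au$ keys are the smallest, which $au$ come next, and so on for $t$ groups. The number of leaves is at least
  \[
    \frac{(tau)!}{((au)!)^t}\ \ge\ (t!)^{au}.
  \]
  Since $ta\ge q/2$ and $\log t=\Omega(\log k)$, the depth is $\Omega(n\log k)$.
\end{proof}

\section{Our Algorithm}

We first treat small values of $k$. Once $k$ exceeds a fixed power of $n$ we can afford $O(n\log n)$ preprocessing, and the rest of the section is about what can be built in that time.

\subsection{A Slow Algorithm}\label{sec:slow}

The structures in this subsection work in any fixed dimension $d$, but their queries are slow.

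\begin{lemma}\label{lem:grid}
  Let $K\ge2$ be a power of two with $K^{d+1}\le n$. In $O(n\log K)$ time one can build a structure of $O(n)$ words that answers a median or selection query in $O(n/K)$ time.
\end{lemma}

\begin{proof}
  Treat the key as coordinate $d+1$. Along each coordinate, divide $P$ by repeated median splitting into $K$ consecutive slabs of $O(n/K)$ points. Store the points and the two extreme values of each slab. The slabs define a grid with $K^{d+1}$ cells, and we store the prefix sums of the cell counts.

  Let $R$ be a query. Along each of the first $d$ coordinates, all but at most two slabs are seen from their extreme values to lie inside or outside the corresponding side of $R$. By scanning the exceptional slabs we list the points of $P\cap R$ that belong to at least one of them. The remaining points of $P\cap R$ fill a box of grid cells. From the list and the prefix sums we obtain the number of points of $P\cap R$ in each key slab. This identifies the key slab that holds the answer, and the rank of the answer among its points in $R$. We scan that slab and apply linear-time selection. The time is $O(n/K+K)=O(n/K)$.
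\end{proof}

\begin{lemma}\label{lem:online}
  Suppose that a structure with query time $T(n)$ can be built in $O(n\log n)$ time. Then $k$ online queries can be answered in $O(n\log k+kT(n))$ time.
\end{lemma}

\begin{proof}
  Start with Lemma~\ref{lem:grid} for $K=2$. Whenever the number of queries received exceeds $K$, replace $K$ by $K^2$ and rebuild. A phase costs $O(n\log K)$, queries included. These costs grow geometrically and $K\le k^2$, so they sum to $O(n\log k)$.

  If the new value of $K$ has $K^{d+1}>n$, build the assumed structure instead and use it from then on. At that moment $k>n^{1/(2d+2)}$, so its construction costs $O(n\log k)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:high}]
  We use a range tree of large degree, in the manner of Bentley and Maurer~\cite{bm}. Replace coordinates and keys by their ranks. Let $F=2^{\lceil(\log n)^{1-1/d}\rceil}$ and write each coordinate with $H=O(\log^{1/d}n)$ digits in base $F$. For each $(t_1,\dots,t_d)\in\{0,\dots,H\}^d$, sort the points by the tuple of their coordinate prefixes of lengths $t_1,\dots,t_d$, and then by key. One radix sort takes $O(n)$ time, so the total is $O(nH^d)=O(n\log n)$.

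  A query is a disjoint union of $O((FH)^d)$ boxes defined by prefixes. Each such box is a contiguous run, sorted by key, in one of our lists. A binary search over the keys, with a binary search in every run at each step, finds the answer in $O((FH)^d\log^2n)=O(2^{(d+1)(\log n)^{1-1/d}})$ time. Now apply Lemmas~\ref{lem:online} and~\ref{lem:lower}.
\end{proof}

\subsection{Our Main Algorithm}

From now on $d=2$. By sorting, we replace the two coordinates and the key of each point $p$ by their ranks $x(p),y(p),z(p)\in\{0,\dots,n-1\}$. Binary searches turn a query into a rectangle $R=[X,X')\times[Y,Y')$ with integer bounds between $0$ and $n$. Put
\[
  \ell=\floor{\log n}+1,\qquad s=\floor{\tfrac18\log\ell},\qquad f=2^s,\qquad L=\ceil{\ell/s},\qquad h=sL .
\]
Thus $f\le\ell^{1/8}$, $L=\Theta(\log n/\log\log n)$ and $\ell\le h<2\ell$. We write the numbers $0,\dots,n$ with $h$ bits, or equivalently with $L$ \emph{digits} in base $f$. Bits and digits are numbered from $0$, starting at the most significant end.

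A sequence of $b$-bit symbols is \emph{packed} if its symbols occupy consecutive bits of memory. For a sequence $A$ and a bit string $M$ of the same length, let $A[M{=}0]$ and $A[M{=}1]$ be the subsequences of $A$ at the zeros and at the ones of $M$. Let $A\,|\,M$ be $A[M{=}0]$ followed by $A[M{=}1]$.

\begin{lemma}\label{lem:packed}
  After $o(n)$ preprocessing, each of the following operations on packed sequences of $m$ symbols with at most $b\le 2s$ bits takes $O(1+mb/\ell)$ time:
  \begin{enumerate}[(i)]
    \item computing $A[M{=}0]$, $A[M{=}1]$ and $A\,|\,M$ from $A$ and $M$;
    \item recovering $A$ from $A\,|\,M$ and $M$;
    \item combining two sequences symbol by symbol, using one of $O(s)$ fixed functions made of shifts and Boolean operations.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Process $t=\floor{\ell/(4b)}$ positions at a time, padding the last chunk. For (i), a table indexed by $t$ symbols and $t$ mask bits gives the two subsequences and their lengths. For (ii), first count the zeros of $M$ by table lookup, which locates the two parts of $A\,|\,M$. A table indexed by $t$ mask bits and the next $t$ symbols of each part then gives the next $t$ symbols of $A$ and the number consumed from each part. For (iii), the table is indexed by $t$ symbols of each input.

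  Every index has at most $3\ell/4$ bits, so all the tables can be filled in $n^{3/4}\log^{O(1)}n$ time. Reading or appending $O(\ell)$ bits at any offset takes constant time.
\end{proof}

\paragraph{Splitting a planar structure.}
Let $y_j(p)$ denote bit $j$ of $y(p)$.

\begin{defn}
  For $0\le j\le h$, let $\prec_j$ order the points of $P$ lexicographically by
  \[
    \bigl(y_{j-1}(p),\,y_{j-2}(p),\,\dots,\,y_0(p),\,x(p)\bigr).
  \]
  For $Q\subseteq P$, let $Q^{(j)}$ be the list of the points of $Q$ in the order $\prec_j$. For $j<h$, let $B_j(Q)$ be the packed string of the bits $y_j(p)$ along $Q^{(j)}$. The \emph{matrix} of $Q$ is the sequence $B_0(Q),\dots,B_{h-1}(Q)$.
\end{defn}

The order $\prec_{j+1}$ compares $y_j$ first and breaks ties by $\prec_j$. Hence
\begin{equation}\label{eq:step}
  Q^{(j+1)}=Q^{(j)}\,|\,B_j(Q).
\end{equation}
The orders do not depend on $Q$. In particular, we never re-rank the $y$-coordinates inside a subset. The next lemma relies on this.

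\begin{lemma}\label{lem:split}
  Let $Q=Q_0\cup Q_1$ be a partition of a set of $m$ points. Suppose that we have the matrix of $Q$ and a packed bit string that marks the points of $Q_1$ along $Q^{(0)}$. Then the matrices of $Q_0$ and $Q_1$ can be computed in $O(m+h)$ time.
\end{lemma}

\begin{proof}
  Let $M_j$ mark the points of $Q_1$ along $Q^{(j)}$. We are given $M_0$, and~\eqref{eq:step} shows that
  \[
    M_{j+1}=M_j\,|\,B_j(Q).
  \]
  For $\alpha\in\{0,1\}$, the lists $Q_\alpha^{(j)}$ and $Q^{(j)}$ are sorted in the same order, so $Q_\alpha^{(j)}=Q^{(j)}[M_j{=}\alpha]$. Therefore
  \[
    B_j(Q_\alpha)=B_j(Q)[M_j{=}\alpha].
  \]
  At each level, then, each of the strings $M_j$ and $B_j(Q)$ is used once to split the other. These are $2h$ applications of Lemma~\ref{lem:packed} with $b=1$, and they take $O(h(1+m/\ell))=O(m+h)$ time.
\end{proof}

Let $\lambda$ be the smallest power of $f$ that is at least $\ell f^3$, so that $\lambda<\ell f^4\le\ell^{3/2}$. A \emph{node} of depth $i$ is the set of all points whose values $z(p)$ start with a given string of $i$ bits, provided that this set is nonempty. We use the depths $0\le i\le h-\log\lambda$ and call the deepest nodes \emph{leaves}. A leaf has at most $\lambda$ points. Since the values $z(p)$ are $0,\dots,n-1$, each depth has at most $n/\lambda+1$ nodes. Consequently,
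\begin{equation}\label{eq:depth}
  \text{a cost of $O(|Q|+\lambda)$ for each node $Q$ of one depth adds up to $O(n)$.}
\end{equation}

\begin{lemma}\label{lem:all}
  The matrices and the lists $Q^{(0)}$ of all nodes $Q$ can be produced, one depth after another, in $O(n\log n)$ time and $O(n)$ words of working space.
\end{lemma}

\begin{proof}
  The matrix of $P$ is computed directly from~\eqref{eq:step} in $O(nh)$ time. Given a node $Q$ that is not a leaf, scan $Q^{(0)}$ and read the next bit of each $z(p)$. This gives the lists of its children and the string needed in Lemma~\ref{lem:split}, which then gives their matrices. By~\eqref{eq:depth}, each of the at most $h$ depths takes $O(n)$ time and space.
\end{proof}

\paragraph{Counters.}
To obtain the stated query time we group both kinds of levels $s$ at a time. Call a node \emph{major} if it is not a leaf and its depth is a multiple of $s$. The depth of the leaves is also a multiple of $s$.

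Fix a major node $Q$ with $m$ points. The \emph{color} of $p\in Q$ is the next digit of $z(p)$. Each nonempty color class is a major node or a leaf, and smaller colors have smaller keys. For $0\le t<L$, $0\le i\le m$ and $0\le a,c\le f$, define
\[
  N_t(i,a,c)=\#\left\{\begin{array}{l}
     p\text{ among the first $i$ points of }Q^{(ts)}\text{ such that}\\
     \text{digit $t$ of $y(p)$ is less than $a$ and the color of $p$ is less than $c$}
  \end{array}\right\}.
\]

We also want to add up approximations of these numbers for all $c$ at once, as in~\cite{bgjs}. Let $g=\ceil{h/f}\ge\ell^{7/8}$. A \emph{wide vector} has $f+1$ fields of $4g$ bits, indexed by $c$, and occupies $O(1)$ words. A \emph{scale} is a number $e\in\{0,g,2g,\dots,(f-1)g\}$.

\begin{lemma}\label{lem:counters}
  From $Q^{(0)}$ and the matrix of $Q$ one can build, in $O(ms+\lambda)$ time and $O(m+\lambda)$ words, a structure that returns each of the following in constant time:
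  \begin{enumerate}[(i)]
    \item the number $N_t(i,a,c)$;
    \item the number $o_t(a)$ of points of $Q$ whose digit $t$ of $y$ precedes $a$ when digits are compared with their bits reversed;
    \item given $t,i,a$ and a scale $e$, a wide vector whose field $c$ is less than $2^{3g+1}$ and congruent modulo $2^{3g}$ to an integer $\widetilde N_{t,e}(i,a,c)$. These integers satisfy $\widetilde N_{t,0}=N_t$ and
    \begin{equation}\label{eq:approx}
      0\le N_t(i,a,c)-2^e\,\widetilde N_{t,e}(i,a,c)\le 2^{e+1}.
    \end{equation}
  \end{enumerate}
\end{lemma}

\begin{proof}
  We first compute, for each $t$, the packed sequence $A_t$ of the pairs (digit $t$ of $y$, color) along $Q^{(ts)}$. The colors along $Q^{(0)}$ are read directly. By~\eqref{eq:step} and Lemma~\ref{lem:packed}(i), we can carry them through all the orders $\prec_j$. For the digits we go backwards. Start with $m$ zero symbols of $s$ bits, regarded as listed along $Q^{((t+1)s)}$. For $j=(t+1)s-1,\dots,ts$, bring the sequence into the order $\prec_j$ by Lemma~\ref{lem:packed}(ii), and copy $B_j(Q)$ into the proper bit of the symbols by Lemma~\ref{lem:packed}(iii). Finally, pair the digits with the colors. Over all $t$ these are $O(h)$ operations, and they take $O(h+ms)$ time. The sequences $A_t$ occupy $O(m+L)$ words.

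  Let $\beta$ be the largest power of two not exceeding $\ell/(4s)$, and let $\sigma=\beta f^3\le\ell^2$. Cut $A_t$ into \emph{blocks} of $\beta$ entries and \emph{superblocks} of $\sigma$ entries. A \emph{narrow vector} holds a count between $0$ and $\sigma$ for each pair $(a,c)$. It has $O(f^2\log\ell)$ bits, which is at most $\ell/2$. A block also has at most $\ell/2$ bits. So one table of size $o(n)$, shared by all nodes, maps a block and a prefix length to the narrow vector of the counts in that prefix.

  For each block we store the narrow vector of the counts from the start of its superblock to the start of the block. This costs one lookup and one addition per block. At each multiple $i\le m$ of $\sigma$ we store all the numbers $N_t(i,a,c)$. For every $a$ and every scale $e$, we also store there the wide vector with fields $\floor{N_t(i,a,c)/2^e}\bmod 2^{3g}$. This costs $O(f^3)$ per superblock. The time and space for one sequence are $O(m/\beta+f^3)$, and for all $L$ sequences they are $O(m+Lf^3)=O(m+\lambda)$.

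  The number in (i) is the sum of a superblock count, a block count and a table entry. The $fL$ numbers in (ii) are tabulated using (i).

  For (iii) with $e>0$, return the vector stored at $i_0=\sigma\floor{i/\sigma}$, and put $\widetilde N_{t,e}(i,a,c)=\floor{N_t(i_0,a,c)/2^e}$. The error in~\eqref{eq:approx} lies between $0$ and $\sigma+2^e$, and $\sigma\le2^g\le2^e$. For $e=0$, form the narrow vector of the counts between $i_0$ and $i$. Extract its $f+1$ fields for the given $a$, convert them to a wide vector with another shared table, and add the vector stored at $i_0$. Each field of the sum is less than $2^{3g}+\sigma\le 2^{3g+1}$.
\end{proof}

\paragraph{Queries.}
Let $R=[X,X')\times[Y,Y')$, and let $Q$ be a major node. The points of $Q$ with $X\le x(p)<X'$ occupy an interval $[i,i')$ of $Q^{(0)}$, where positions start at $0$. For $0\le c\le f$, let $C(c)$ be the number of points of $Q\cap R$ with color less than $c$.

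\begin{lemma}\label{lem:terms}
  Given $i$ and $i'$, one can find in $O(L)$ time an expression for $C(c)$ as a sum of $2L$ terms minus a sum of $2L$ terms. Each term has the form $N_t(j,a,c)$, where $t,j,a$ do not depend on $c$.
\end{lemma}

\begin{proof}
  Let $Y_0,\dots,Y_{L-1}$ be the digits of $Y$. We claim that the points of $Q$ with $X\le x(p)<X'$ whose first $t$ digits of $y$ agree with $Y$ form an interval $[i_t,i'_t)$ of $Q^{(ts)}$. This holds for $t=0$ with $[i_0,i_0')=[i,i')$. By~\eqref{eq:step}, the list $Q^{((t+1)s)}$ is obtained from $Q^{(ts)}$ by a stable sort on digit $t$ with its bits reversed. So the points of $[i_t,i'_t)$ with digit $Y_t$ form an interval of the new list, with left end
  \[
    i_{t+1}=o_t(Y_t)+N_t(i_t,Y_t+1,f)-N_t(i_t,Y_t,f)
  \]
  and with $i'_{t+1}$ obtained from $i'_t$ in the same way. This proves the claim.

  We have $y(p)<Y$ exactly when the first digit in which $y(p)$ differs from $Y$ is smaller in $y(p)$. Hence the number of points of $Q$ with $X\le x(p)<X'$, $y(p)<Y$ and color less than $c$ is
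  \[
    \sum_{t=0}^{L-1}\bigl(N_t(i'_t,Y_t,c)-N_t(i_t,Y_t,c)\bigr).
  \]
  Subtract this from the corresponding sum for $Y'$.
\end{proof}

One value $C(c)$ thus costs $O(L)$ time. To select by rank we must search among the $f$ colors, and we cannot afford a binary search at every node.

\begin{lemma}\label{lem:color}
  Let $\mu=|Q\cap R|$ and $1\le r\le\mu$, and let $c^*$ be the color with $C(c^*)<r\le C(c^*+1)$. Given $i$ and $i'$, the color $c^*$ can be found in $O(sL)$ time. The time is only $O(L)$ unless
  \begin{equation}\label{eq:drop}
    C(c^*+1)-C(c^*)\le\mu/2^{g/2}.
  \end{equation}
\end{lemma}

\begin{proof}
  Compute $\mu=C(f)$. Let $e$ be the largest scale with $2^{e+g}\le\mu$, or $e=0$ if there is none. As $\mu<2^{fg}$, we have $\mu<2^{e+2g}$ in both cases.

  Let $D(c)$ be the expression of Lemma~\ref{lem:terms} with each $N_t$ replaced by $\widetilde N_{t,e}$. By~\eqref{eq:approx},
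  \begin{equation}\label{eq:D}
    |C(c)-2^eD(c)|\le 4L\cdot2^e .
  \end{equation}
  Add the wide vectors of the positive terms, and separately those of the negative terms. No field overflows, since $2L\cdot2^{3g+1}\le2^{4g}$. Unpacking the two sums gives every $D(c)$ modulo $2^{3g}$. By~\eqref{eq:D}, $D(c)$ lies between $-4L$ and $2^{2g}+4L$, so its residue determines it. We have found all the values $D(c)$ in $O(L+f)=O(L)$ time.

  If $e=0$, then $D=C$ and we are done. Otherwise $2^{e+g}\le\mu$. Let
  \begin{align*}
    c_1&=\max\bigl(\{0\}\cup\{c: 2^e(D(c)+4L)<r\}\bigr),\\
    c_2&=\min\bigl(\{f\}\cup\{c: 2^e(D(c)-4L)\ge r\}\bigr).
  \end{align*}
  Then $C(c_1)<r\le C(c_2)$, so $c_1\le c^*<c_2$. Test whether $c^*=c_1$ or $c^*=c_2-1$ by computing $C(c_1+1)$ and $C(c_2-1)$. If so, we have spent $O(L)$ time.

  If not, find $c^*$ by binary search in $O(sL)$ time. In this case both $c^*$ and $c^*+1$ lie strictly between $c_1$ and $c_2$. Every $c$ strictly between them has $|2^eD(c)-r|\le4L\cdot2^e$, and so $|C(c)-r|\le8L\cdot2^e$ by~\eqref{eq:D}. Therefore
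  \[
    C(c^*+1)-C(c^*)\le16L\cdot2^e\le16L\mu/2^g\le\mu/2^{g/2}.\qedhere
  \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ds}]
  Run Lemma~\ref{lem:all} and build the structure of Lemma~\ref{lem:counters} at every major node. Keep these structures and the three sorted lists of $P$. There are at most $L$ major depths, and by~\eqref{eq:depth} each takes $O(ns)$ time and $O(n)$ words. The totals are $O(n\log n)$ time and $O(nL)$ words.

  A selection query with rank $r$ starts at the root with $[i,i')=[X,X')$. For a median query, first compute $|P\cap R|=C(f)$ there and set $r$ accordingly. At a major node, find $c^*$ by Lemma~\ref{lem:color}, subtract $C(c^*)$ from $r$, and move to the color class of $c^*$. In that class the position $i$ becomes
  \[
    N_0(i,f,c^*+1)-N_0(i,f,c^*),
  \]
  and likewise for $i'$. Throughout, the answer is the key of rank $r$ in $Q\cap R$, where $Q$ is the current node. At a leaf, scan its at most $\lambda$ points in the order of their keys and return the $r$th one that lies in $R$.

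  We visit at most $L$ major nodes. The number $|Q\cap R|$ starts below $2^h$, never increases and stays positive. So~\eqref{eq:drop} holds at no more than $2h/g\le2f$ of these nodes. The query time is
  \[
    O(\log n+L^2+fsL+\lambda)=O(L^2).
  \]

  To count the points of $R$ with $z(p)<Z$, descend along the digits of $Z$. Add $C(c)$ at each major node, where $c$ is the current digit. Stop at an empty color class, or finish by scanning the leaf. This also takes $O(L^2)$ time, and the count for an interval of keys is the difference of two such counts.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  The running time follows from Theorem~\ref{thm:ds} and Lemma~\ref{lem:online}, and the lower bound is Lemma~\ref{lem:lower}.

  Suppose that the queries are known in advance. The structures of Lemma~\ref{lem:grid} have linear size. In place of storing the structure of Theorem~\ref{thm:ds}, we interleave its construction with the queries. When Lemma~\ref{lem:all} reaches a major depth, we build the counters for that depth, advance every query by one step, and discard the counters. Between steps, a query keeps only its rectangle, its node and the numbers $i,i',r$. The time is unchanged and the space is $O(n+k)$.
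\end{proof}

\section{Concluding Remarks}

Range medians in the plane cost $\Theta(n\log k)$, just as on the line, for every $k$ for which Har-Peled and Muthukrishnan proved that bound. This does not settle every case of their question.
\begin{itemize}
  \item We do not prove a tight bound in the plane when $k$ is close to $n$. That case contains the median filter with an $r\times r$ window, for which Gil and Werman~\cite{gw} use $O(\log^2r)$ time per pixel. Our construction time is within the optimal budget there, but $n$ separate queries are not.

  \item For $d\ge3$, Theorem~\ref{thm:high} stops short of $k=n/\log^{O(1)}n$. The natural analogue of our structure has about $\log^dn$ bits per point, so even writing it down takes too long. Is $O(n\log n)$ preprocessing compatible with polylogarithmic queries when $d=3$?

  \item Our online algorithm uses $O(n\log n/\log\log n)$ words. Can it be given linear space while keeping the running time of Theorem~\ref{thm:main}?
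\end{itemize}

\end{document}
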